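# Existence of the critical point and of the supercritical crossovers in a holographic superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probe holographic superfluid with quartic and sextic couplings $\lambda,\tau$ is known numerically to have a critical point, with dynamical and thermodynamic crossovers above it. We derive this structure analytically for all sufficiently small $\lambda<0$. A critical point exists with $4/25<\tau_c/\lambda^2<12/5$. Just above it, the slowest homogeneous mode switches at least three times between purely damped and oscillating as the density grows. The method also proves the existence of the dynamical transition in the minimal model $\lambda=\tau=0$. For every $n\ge3$, the $n$-th density derivative of the free energy has at least $n-2$ sign changes converging to the critical point. This point lies inside a region of negative susceptibility, which closes at a second critical point with $\tau_*-\tau_c\ge c|\lambda|^{5/2}$. Finally, for every $\lambda<0$ the homogeneous free energy is bounded below if and only if $\tau\ge4\lambda^2/25$.

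## 1 Introduction

When a line of first-order transitions ends at a critical point, the two phases can be joined by a path on which the free energy is analytic. One may still try to divide the supercritical region into parts that behave differently. Thermodynamic proposals use extrema or zeros of response functions, as with the Widom line [1] and the kurtosis near the QCD critical point [2]. The Frenkel line [3] marks a change from monotonic to oscillating relaxation. How far such lines are intrinsic is still debated [4].

Holography allows both kinds of criteria to be computed in one model. Zhao, Nie, Zhang, Zhang and Baggioli [5] did this for the superfluid of Ref. [6] with the self-interactions of Ref. [7]. At $\lambda=-0.05$ and $-0.092$ they located a critical point and dynamical crossovers of the kind found by Bhaseen et al. [8]. They also found one zero line of the skewness and two of the kurtosis. Related studies found double critical points [9] and phase separation that survives above the canonical critical point [10, 11]. All these results are numerical.

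Analytic work on the amplitude mode mostly concerns the onset of condensation [12–14]. There are also low-temperature approximations for the background [15]. Recently Yu [16] found an exact condensed phase in AdS$_5$ and proved that nodeless condensates with nonnegative quartic coupling are stable. The critical point of Ref. [5] lies far from the onset and has $\lambda<0$. We know of no proof that it exists, or that the dynamical crossover occurs even in the minimal AdS$_4$ model.

In this work we give both proofs. At large density the charge sits in a thin layer near the AdS boundary, and the rest of the bulk contains a neutral scalar whose source is proportional to $\sqrt\rho$. We show that the backgrounds and the quasinormal modes converge to those of this scalar, which can be analysed without numerics.

Section 2 constructs the backgrounds and Section 3 treats their quasinormal modes. Section 4 contains the main result, Theorem 8. Section 5 treats the thermodynamic lines, and Section 6 concludes.

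## 2 Holographic setup and weak-coupling backgrounds

### 2.1 The model

The matter Lagrangian and the fixed metric are

$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-|D\psi|^2+2|\psi|^2-\lambda|\psi|^4-\tau|\psi|^6,\qquad ds^2=\frac{-f\,dt^2+dz^2/f+d\vec x^{\,2}}{z^2},$$

with unit charge and $f=1-z^3$. For $\psi=z\Psi(z)$ and $A_t=\phi(z)$, the field equations are

$$(f\Psi')'=\Big(z+2\lambda\Psi^2+3\tau z^2\Psi^4-\frac{\phi^2}{f}\Big)\Psi,\qquad \phi''=\frac{2\Psi^2\phi}{f}.\tag{2.1}$$

A *background* is a solution regular at the horizon, with $\phi(1)=\Psi(0)=0$ and $\Psi>0$ on $(0,1]$. We write $Q=-\phi'$, $\mu=\phi(0)$ and $\rho=Q(0)$. Backgrounds are stationary points, at fixed $\rho$, of the free energy

$$F=\int_0^1\Big[f\Psi'^2+U+\frac{fQ'^2}{4\Psi^2}+\frac{Q^2}{2}\Big]dz,\qquad U=z\Psi^2+\lambda\Psi^4+\tau z^2\Psi^6.\tag{2.2}$$

Along a branch, $dF=\mu\,d\rho$. As in Ref. [5], we put $k_n=\partial_\rho^nF$. The letters $c,C$ denote positive constants that may change from line to line.

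We will need a scaling identity. Let $\mathcal H=f\Psi'^2-U-\phi'^2/2+\Psi^2\phi^2/f$. Differentiate $z\mathcal H+2f\Psi\Psi'-\phi\phi'$ using (2.1) and integrate. This gives

$$3F-2\mu\rho=S\equiv\mathcal H(1)+3\int_0^1\Big(z\Psi^2-z^3\Psi'^2-\frac{z^3\Psi^2\phi^2}{f^2}\Big)dz.\tag{2.3}$$

Hence $\mu\,d\rho-2\rho\,d\mu=dS$.

It was argued in Ref. [7] that any $\tau>0$ bounds $F$ from below. There is in fact a threshold, which follows from a thermal version of the superpotential argument [17].

**Proposition 1.** *For $\lambda<0$, the functional (2.2) is bounded below if and only if $\tau\ge4\lambda^2/25$.*

*Proof.* Put $c_0=2|\lambda|/5$. Integration by parts gives

$$\int_0^1(f\Psi'^2+U)=\int_0^1\Big[f\Big(\Psi'-\frac\Psi z+c_0z\Psi^3\Big)^2+z\Psi^2(2-c_0z^2\Psi^2)^2+(\tau-c_0^2)z^2\Psi^6\Big].$$

Thus $F\ge0$ if $\tau\ge c_0^2$. Otherwise take $Q\equiv\rho$ and $\Psi=\Lambda^2z\,(1+c_0\Lambda^4z^4/2)^{-1/2}$. The first square vanishes. As $\Lambda\to\infty$, the integral of the second term tends to $1/c_0$, while that of the third diverges like $-\Lambda^3$. ∎

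### 2.2 The charged layer

Set $\Psi=\chi/\epsilon$, $\phi=p/\epsilon$, $\lambda=g_4\epsilon^2$ and $\tau=g_6\epsilon^4$. Then

$$(f\chi')'=(z+2g_4\chi^2+3g_6z^2\chi^4)\chi-\frac{p^2\chi}{\epsilon^2f},\qquad \epsilon^2p''=\frac{2\chi^2p}{f}.\tag{2.4}$$

The *neutral solution* $\chi_0$ is the regular solution with $p=0$ and $\chi_0(1)=\eta$. Its source and response are

$$J=\chi_0(0),\qquad\sigma=\chi_0'(0).$$

In the variable $y=z/\epsilon$, the limit of (2.4) is

$$X_{yy}=-P^2X,\qquad P_{yy}=2X^2P.\tag{2.5}$$

The equilibrium $(X,P)=(1,0)$ has a one-dimensional stable manifold. So, up to translation, there is one solution with $X\to1$ and $P\downarrow0$ as $y\to\infty$. While $X$ is positive it is increasing and concave. Followed backwards, it therefore reaches a simple zero, which we place at $y=0$. Define the positive constants $A=-P_y(0)$ and $B=P(0)$. The solution with limit $J$ is $(JX(Jy),JP(Jy))$.

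**Proposition 2.** *Let $(\eta,g_4,g_6)$ range over a compact set on which $\chi_0>0$ on $[0,1]$. For small $\epsilon$ there is an analytic family of backgrounds with $\chi(1)=\eta$ and*

$$|p|/f+|\chi-\chi_0|+\epsilon|\chi'-\chi_0'|\le Ce^{-cy}.\tag{2.6}$$

*Put $\hat\rho=\epsilon^2\rho$ and $\hat\mu=\epsilon\mu$. As $\epsilon\to0$, uniformly and with all parameter derivatives,*

$$\hat\rho\to AJ^2,\qquad\hat\mu\to BJ,\qquad\frac{\hat\mu\hat\rho_\eta-2\hat\rho\hat\mu_\eta}{\epsilon}\to2(J\sigma_\eta-2\sigma J_\eta).\tag{2.7}$$

*Proof.* Let the parameters vary in a small complex neighbourhood. Then $\operatorname{Re}\chi^2$ has a positive lower bound on a fixed sup-norm ball around $\chi_0$. Fix a large $L$ and work first on $\epsilon L\le z\le1$.

For $\chi$ in the ball, solve the second equation of (2.4) with $p(\epsilon L)=p_1$ and $p(1)=0$. Since $\epsilon^2|p|''\ge c^2|p|$, the maximum principle gives

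$$|p|\le|p_1|\frac{\sinh(c(1-z)/\epsilon)}{\sinh(c(1-\epsilon L)/\epsilon)}.$$

After lowering $c$, we have $|p|/f\le C|p_1|e^{-c(y-L)}$.

Insert this $p$ in the first equation and integrate from the horizon. The two integrations cancel the factor $\epsilon^{-2}$, and Gronwall's inequality gives

$$|\chi_{\rm new}-\chi_0|+\epsilon|\chi_{\rm new}'-\chi_0'|\le C|p_1|^2e^{-2c(y-L)}.$$

The map $\chi\mapsto\chi_{\rm new}$ is holomorphic, so by Cauchy's estimate it is a contraction for small $p_1$. Its fixed point is holomorphic in all parameters.

For real parameters, these bounds show that the fixed point converges to the translate of the layer solution that has limit $J$ and potential $p_1$ at $y=L$. Vitali's theorem extends the convergence to complex parameters. The equations are regular on $0\le y\le L$, so convergence holds there too.

In the limit, changing $p_1$ translates the layer. Hence the limiting value of $\chi(0)$ has a simple zero at $p_1=JP(JL)$, which is small for large $L$. The implicit function theorem now fixes $p_1$ so that $\chi(0)=0$. This proves (2.6) and the first two limits.

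Because of the powers of $z$ in (2.3), the layer does not contribute to the limit of $\epsilon^2S$. The limit is the same expression $S_0$ evaluated on $\chi_0$. Repeating the derivation of (2.3) for $\chi_0$ gives $S_0=3E_0+2J\sigma$, where $E_0$ is the neutral energy and $dE_0=-2\sigma\,dJ$. Thus $dS_0=2J\,d\sigma-4\sigma\,dJ$. Holomorphic convergence lets us differentiate, which gives the third limit. ∎

### 2.3 The neutral scalar

For $\lambda<0$ take $\epsilon=\sqrt{|\lambda|}$, so that $g_4=-1$ and $g_6=\kappa\equiv\tau/\lambda^2$. With $v=z\chi_0$ and $\theta=z\partial_z$, the neutral equation is

$$f\theta^2v-3\theta v+N(v)=0,\qquad N(v)=2v+2v^3-3\kappa v^5.\tag{2.8}$$

Let $v_*(\kappa)$ be the positive zero of $N$. It decreases with $\kappa$ and equals $\sqrt5$ at $\kappa=4/25$. Perturbations of $\chi_0$ with time dependence $e^{-i\omega t}$ obey

$$(fs')'+\frac{\omega^2}{f}s=W_0s,\qquad W_0=z+6g_4\chi_0^2+15g_6z^2\chi_0^4.\tag{2.9}$$

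**Lemma 3.** *Let $\kappa\ge4/25$ and $0<\eta<v_*$.*

*(a) The solution $\chi_0$ is positive on $[0,1]$.*

*(b) If $\kappa\ge12/5$, then $\partial_\eta\chi_0>0$ on $[0,1]$. In particular $J_\eta>0$.*

*(c) There is a $\kappa_1>4/25$ at which $J_\eta<0$ for some $\eta$.*

*Proof.* (a) Horizon regularity gives

$$\theta v=\frac{z^3}{f}\int_z^1N(v(t))\,t^{-4}dt.\tag{2.10}$$

So $v$ decreases towards the boundary as long as it is positive. Define

$$\Pi(v)=2v-\tfrac25v^3,\qquad G=\Pi(v)-\sqrt f\,\theta v,\qquad e(z)=\frac{1-z^3/2}{\sqrt f}-1\ge0.$$

Equation (2.8) yields

$$\theta G=\frac{(1+\frac65v^2)G-3(\kappa-\frac4{25})v^5}{\sqrt f}-3e\,\theta v.\tag{2.11}$$

Since $G(1)=\Pi(\eta)>0$, it follows that

$$G(z)\ge\Pi(\eta)\exp\Big(-\int_z^1\frac{1+\frac65v^2}{t\sqrt f}\,dt\Big)>0.\tag{2.12}$$

In particular $\sqrt f\,\theta v<2v$, so $v$ cannot vanish at $z>0$.

By (2.10), $v$ tends to a zero of $N$ as $z\to0$, and this zero must be $0$. The exponents there are $1$ and $2$, so $\chi_0$ extends to $z=0$ and $G/z\to J$. Now (2.12) gives $J>0$.

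(b) Completing the square gives $W_0\ge z-3/(5\kappa z^2)$. For $s(0)=0$, expanding $\int f(s'-s/2z)^2\ge0$ gives $\int fs'^2\ge\int s^2/4z^2$. So the Dirichlet form of (2.9) is positive when $\kappa\ge12/5$. The regular static solution $\partial_\eta\chi_0$ then has no zero in $[0,1]$.

(c) At $\kappa=4/25$, Eq. (2.11) gives $(G/z)'\ge-3ev'/z$. Therefore

$$0<J\le\Pi(\eta)+3\int_0^1\frac ez\,v'\,dz.$$

Let $\eta\to\sqrt5$. Then $\Pi(\eta)\to0$, and $v'\to0$ uniformly on each interval $[\delta,1]$, while $\int v'\le\sqrt5$. The weight $e/z$ is integrable and vanishes at $z=0$, so $J\to0$. Hence $J_\eta<0$ somewhere, and this persists for slightly larger $\kappa$. ∎

## 3 Quasinormal modes and dynamical crossover

### 3.1 The homogeneous channel

Consider homogeneous isotropic perturbations in the gauge where $\psi$ is real. Let $s$, $a$ and $q$ be the perturbations of $\Psi$, $A_t$ and the radial electric field. Eliminating $A_z$ gives

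$$(fs')'=\Big(W-\frac{\phi^2+\omega^2}{f}\Big)s-\frac{2\Psi\phi}{f}a,\qquad q'=-\frac{2\Psi^2a+4\Psi\phi s}{f},\qquad a'=\Big(\frac{\omega^2}{2f\Psi^2}-1\Big)q,\tag{3.1}$$

where $W=z+6\lambda\Psi^2+15\tau z^2\Psi^4$. The Goldstone zero mode is absent in these variables. Two solutions of the same frequency have the constant pairing

$$\Omega=2f(s_1s_2'-s_2s_1')+a_1q_2-a_2q_1.\tag{3.2}$$

Introduce $x=\int_0^zdz/f$, $w=q/2\Psi$, $b=\Psi_x/\Psi$ and $u=(s,w)$. Then

$$\begin{aligned}s_{xx}+\omega^2s&=(fW+3\phi^2)s+2\phi(w_x+bw),\\ w_{xx}+\omega^2w&=(b^2-b_x+2f\Psi^2)w-2(\phi s)_x+2b\phi s.\end{aligned}\tag{3.3}$$

This is the eigenvalue equation, with eigenvalue $\omega^2$, of the second variation of $F$:

$$H[u]=\int_0^\infty\!\Big[\Psi^2|(s/\Psi)_x|^2+|w_x+bw+2\phi s|^2+2f\Psi^2|w|^2+f(4\lambda\Psi^2+12\tau z^2\Psi^4)|s|^2\Big]dx.\tag{3.4}$$

These equations have a regular limit at the onset of condensation, where $\Psi\to0$ and $b$ converges.

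The conditions of zero source and conserved charge are $s(0)=q(0)=0$. They leave two *boundary solutions*, entire in $\omega$.

There are also two *ingoing solutions*, $u=e^{i\omega x}\sum_ju_j(1-z)^j$, labelled by $u_0$. Their recursion has denominators $j(j-2i\omega/3)$, so we divide them by $\Gamma(1-2i\omega/3)$ to make them entire.

The quasinormal frequencies are the zeros of $\mathcal D(\omega)$, the determinant of the pairings between boundary and ingoing solutions. For the neutral equation (2.9) we use $\mathcal D_0(\omega)=s_0(0)$, where $s_0$ is its normalized ingoing solution. Note that $\mathcal D_0(0)=J_\eta$.

We call a background *stable* if $\mathcal D$ has no zero with $\operatorname{Im}\omega>0$. Let $\gamma_d$ and $\gamma_o$ be the infima of $-\operatorname{Im}\omega$ over the zeros on and off the imaginary axis, respectively. The background is *overdamped* if $\gamma_d<\gamma_o$ and *oscillatory* if $\gamma_o<\gamma_d$. This is the comparison used in Ref. [8] and for the Frenkel lines drawn in Ref. [5].

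**Lemma 4.** *The following hold for every background, for the onset, and for the neutral equation.*

*(a) The zeros are symmetric under $\omega\to-\bar\omega$, and the only possible real zero is $0$.*

*(b) For some $c>0$, the zeros with $\operatorname{Im}\omega\ge-c$ lie in a bounded set, locally uniformly in the background.*

*(c) If the static solutions obeying both boundary conditions form a one-dimensional space, then $\omega=0$ is a simple zero.*

*Proof.* The symmetry is complex conjugation. The flux $\mathcal J=\operatorname{Im}(\bar u\cdot u_x+2\phi\bar ws)$ satisfies

$$\mathcal J_x=-\operatorname{Im}(\omega^2)|u|^2,$$

and it vanishes at $x=0$ for boundary solutions. For an ingoing solution with real $\omega$, it equals $\omega|u|^2$ at the horizon. This proves (a).

If the zero in (c) were multiple, some analytic family of ingoing solutions, nonzero at $\omega=0$, would differ from boundary solutions by $O(\omega^2)$. Its flux for real $\omega$ would be $O(\omega^2)$, contradicting the horizon value.

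For (b), a zero in the upper half-plane obeys $\omega^2\int|u|^2=H[u]\ge-C\int|u|^2$. It is therefore imaginary and bounded.

Now let $|\operatorname{Im}\omega|\le1$ and let $|\operatorname{Re}\omega|$ be large. The coefficients on the right of (3.3) decay like $e^{-3x}$. The Volterra equation for ingoing solutions then gives $|u_x-i\omega u|\le|\omega||u|/2$ at a fixed large $x_1$. Hence $|\mathcal J(x_1)|\ge|\operatorname{Re}\omega||u(x_1)|^2/3$.

The quantity $\mathcal E=|u_x|^2+|\omega|^2|u|^2$ satisfies

$$|\mathcal E_x|\le C\big(1+|\omega|^{-1}x^{-2}\big)\mathcal E,$$

so it changes by a bounded factor on $[1/|\omega|,x_1]$. For $x\le1/|\omega|$, the boundary solutions approach combinations of $(\sin\omega x,0)$ and $(0,\omega x\,j_1(\omega x))$, and are controlled by $\mathcal E(1/|\omega|)$. Thus $\int_0^{x_1}|u|^2\le C|u(x_1)|^2$. The flux identity now forces $|\operatorname{Im}\omega|\ge c$. ∎

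Hurwitz's theorem gives two consequences. First, stability persists under deformations along which $\mathcal D(0)\ne0$, and it passes to limits. Second, suppose a stable background has a simple zero at $0$. All nearby backgrounds then have exactly one zero in some half-plane $\operatorname{Im}\omega>-c$. By symmetry this zero is imaginary, so these backgrounds are overdamped.

### 3.2 Convergence of the spectrum

**Proposition 5.** *For the backgrounds of Proposition 2, on each bounded disc there are zero-free holomorphic functions $n_\epsilon$ such that $n_\epsilon\mathcal D\to\mathcal D_0$, uniformly in the parameters. For small $\epsilon$, the $\eta$-derivative of the background spans the regular static solutions with $s(0)=0$. In particular, $\mathcal D(0)=0$ exactly when $\rho_\eta=0$.*

*Proof.* With $\hat q=\epsilon q$, the system (3.1) is

$$\begin{aligned}(fs')'&=\Big(W-\frac{\omega^2}f\Big)s-\frac{p^2s+2\chi pa}{\epsilon^2f},\\ \epsilon\hat q'&=-\frac{2\chi^2a+4\chi ps}{f},\qquad\epsilon a'=-\Big(1-\frac{\epsilon^2\omega^2}{2f\chi^2}\Big)\hat q.\end{aligned}\tag{3.5}$$

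We treat three zones in turn.

*The horizon zone* is $z_1\le z\le1$, with $z_1=1-d$. Consider Taylor series on the disc $|1-z|\le2d$, and put $T_j=\sum_{i\le j}(2d)^i|u_i|$. The potential is $O(\epsilon^{-2})$, so away from the poles of the Gamma function the recursion gives

$$T_j\le T_{j-1}\Big(1+\frac Cj+\frac{Cd}{\epsilon^2j^2}\Big).$$

Solutions are therefore amplified by at most $Ce^{C\sqrt d/\epsilon}$ across this zone. The maximum principle in $\omega$ extends the bound to the poles.

The same amplification bound applies to $p$, whose horizon derivative is $O(e^{-c/\epsilon})$. Fix $d$ small, independently of $\epsilon$. The background then extends to the disc, with $p$ and $\chi-\chi_0$ exponentially small. Setting them to zero in (3.5) causes errors that stay exponentially small after amplification.

The decoupled charge equation is

$$\epsilon^2\Big(\frac{f\hat q'}{\chi_0^2}\Big)'=\Big(2-\frac{\epsilon^2\omega^2}{f\chi_0^2}\Big)\hat q.$$

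Put $1-z=\epsilon^2\xi$. After removing a factor $\epsilon^{-2i\omega/3}$, its ingoing solution converges to a nonzero multiple of $I_{-2i\omega/3}(\eta\sqrt{8\xi/3})$. This Bessel function grows exponentially for every order. Hence $\operatorname{Re}(\bar{\hat q}\hat q')<0$ at some fixed large $\xi$.

For larger $\xi$ the bracket on the right has positive real part. So $f\operatorname{Re}(\bar{\hat q}\hat q')/\chi_0^2$ stays negative as $z$ decreases. At $z_1$, therefore, $|\hat q|$ exceeds a fixed power of $\epsilon$, and $Z=a/\hat q$ has $\operatorname{Re}Z\ge0$.

Let $\alpha$ be the first component of $u_0$. For the full system, the ingoing condition now reads

$$(s,s')=\alpha(s_0,s_0'),\qquad a=Z\hat q\qquad\text{at }z_1,\tag{3.6}$$

up to exponentially small multiples of $|\alpha|+|\hat q(z_1)|$.

*The middle zone* is $\epsilon L\le z\le z_1$. There the last two equations of (3.5) give

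$$-\partial_y\operatorname{Re}(a\bar{\hat q})\ge c(|a|^2+|\hat q|^2)-C|ps|^2.$$

Integrate this using $\operatorname{Re}Z\ge0$, and bound the endpoint values by the Sobolev inequality in $y$. Also integrate the first equation of (3.5) from $z_1$, using (2.6). Up to the errors in (3.6), the results are

$$\begin{aligned}\sup(|a|+|\hat q|)&\le C\big(|a(\epsilon L)|+e^{-cL}\sup|s|\big),\\ |s-\alpha s_0|+\epsilon|s'-\alpha s_0'|&\le Ce^{-cy}\sup(|s|+|a|).\end{aligned}\tag{3.7}$$

The constants are independent of $L$ and $\epsilon$. For large $L$, solving the two equations alternately is therefore a contraction. Each pair $(\alpha,a(\epsilon L))$ determines one solution, uniformly bounded and holomorphic in $\omega$. The map from this pair to $u_0$ is holomorphic and injective, so using the pair as a label changes $\mathcal D$ by a zero-free factor.

*In the layer*, these solutions converge to bounded solutions of the linearization of (2.5) with $s(\infty)=\alpha\mathcal D_0(\omega)$. By the estimates (3.7) on the half-line, a bounded solution is determined by $s(\infty)$ and $a|_{y=L}$. Two of them come from symmetries:

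- Rescaling gives $s(\infty)=1$ and $(s,\hat q)(0)=(0,2AJ)$.
- Translation gives $s(\infty)=0$, $a|_{y=L}\ne0$ and $(s,\hat q)(0)=(J^2X_y(0),0)$.

The boundary solutions converge to those with $s(0)=\hat q(0)=0$. The limiting determinant is thus a nonzero constant times $\mathcal D_0(\omega)$.

Finally, the static solution with $\alpha=0$ tends to the translation mode, which has $s(0)\ne0$. This proves the remaining statements. ∎

### 3.3 Oscillatory regimes

We next need limits with no purely damped modes. Horowitz and Hubeny [18] excluded such scalar modes with rate below $2\pi T$. To exclude every rate we continue the equation to the singularity, as is done in monodromy methods [19].

**Lemma 6.** *Let $M\ge0$ and $\nu(\nu-1)=M$ with $\nu\ge1$. The problem*

$$(fs')'+\frac{\omega^2}{f}s=\Big(z+\frac M{z^2}\Big)s,\qquad s\sim z^\nu\quad(z\to0),\tag{3.8}$$

*has at least one quasinormal frequency, and none on the imaginary axis.*

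*Proof.* Positivity of the potential excludes $\omega=0$. Suppose $\omega=-i\gamma$ is a frequency with real $\gamma\ne0$. Then $s=(1-z)^{-\gamma/3}\tilde s$, where $\tilde s$ is real and analytic across $z=1$.

Continue $s$ through the sector $0<\arg z\le\pi/3$, which contains no singular point. On $z>1$ it has constant phase. Hence at infinity

$$s=\frac{\alpha+\beta\ln z}{z}+O(z^{-4}\ln z),\qquad\operatorname{Im}(\bar\alpha\beta)=0.$$

On the ray $z=e^{i\pi/3}t$ the equation becomes

$$\big((1+t^3)s_t\big)_t=\Big(\frac M{t^2}-t+\frac{\gamma^2e^{2\pi i/3}}{1+t^3}\Big)s.$$

The current $I=(1+t^3)\operatorname{Im}(\bar ss_t)$ vanishes at $t=0$, and

$$I_t=\frac{\sqrt3}{2}\,\frac{\gamma^2|s|^2}{1+t^3}.$$

So $I(\infty)>0$. But inserting $\ln z=\ln t+i\pi/3$ in the expansion gives

$$I(\infty)=\operatorname{Im}(\bar\alpha\beta)-\frac\pi3|\beta|^2\le0,$$

a contradiction.

For existence, consider the normalized Wronskian of the boundary and ingoing solutions. On the circles $|\omega|=\frac32(n+\frac12)$ the recursion gives $T_j\le T_{j-1}(1+C|\omega|^2/j)$. So the Wronskian is entire of order at most two.

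At $\omega=ik$ with $k\to+\infty$, positivity of the potential bounds the unnormalized Wronskian between $e^{-Ck}$ and $e^{Ck}$. After division by $\Gamma(1+2k/3)$, its logarithm is $-\frac23k\ln k+O(k)$. It cannot be the exponential of a polynomial, so by Hadamard's theorem it has a zero. ∎

We use the lemma as follows. Suppose the determinants of a family of stable backgrounds converge, up to zero-free factors, to the Wronskian of (3.8). By Hurwitz's theorem they eventually have a zero off the imaginary axis and no imaginary zero with smaller or equal damping. These backgrounds are oscillatory.

The case $M=0$ is the neutral problem at $g_4=g_6=0$. Another case appears at the opposite end of the neutral branch.

**Lemma 7.** *Let $\kappa_1\le\kappa\le3$. As $\eta\uparrow v_*$, the function $\mathcal D_0$ converges, up to zero-free factors, to the Wronskian of (3.8) with $M=10+4v_*^2$. Moreover $J_\eta>0$ near $v_*$. Both statements are uniform in $\kappa$.*

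*Proof.* It suffices to take sequences along which $\kappa$ converges. Away from $z=0$ we have $v\to v_*$, and so $W_0\to z+M/z^2$. It remains to identify the limiting boundary condition.

Define $\ell\to0$ by $v(\ell)=v_*/2$. By (2.10), a subsequence of $v(\ell t)$ converges to a solution $V(t)$ of (2.8) with $f=1$, increasing from $0$ to $v_*$. Its function $G$ is nonnegative. At a zero of $G$, Eq. (2.11) would give $\theta G<0$, so in fact $G>0$. As in Lemma 3, this gives $V_t(0)>0$. The equation for $v(\ell t)/t$ is regular at $t=0$, so the convergence extends to that point.

In the variable $t$ the frequency term disappears. By scale invariance, $V_t$ solves the limiting linear equation, and it decays like $t^{1-\nu}$. The Dirichlet solution is therefore proportional to $V_t\int_0^tV_t^{-2}$. It is positive and grows like $t^\nu$.

For the Dirichlet solution of (2.9), it follows that $r=f\theta s/s$ is close to $\nu$ at $z=L\ell$, if $L$ is large and $\ell$ is small. This function obeys

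$$\theta r=r-\frac{r^2}f+z^2W_0-\frac{\omega^2z^2}f.$$

On $[L\ell,\delta]$, with $\delta$ small, the right side is uniformly close to $r-r^2+M$. The fixed point $r=\nu$ is attracting, so $r$ stays in a small complex disc around $\nu$.

Normalize by $s(\delta)=1$. Every limit solves the differential equation (3.8) and has $r$ near $\nu$ on $(0,\delta]$. It is therefore the $z^\nu$ solution, and the Wronskians converge.

At $\omega=0$ the Dirichlet solution with $s'(0)=1$ has $J_\eta=\lim_{z\to1}fs'$. It is positive up to $\delta$, and its normalized limit increases up to the horizon because the limiting potential is positive. Hence $J_\eta>0$. ∎

## 4 A phase diagram with two critical points

Let $\rho_0$ be the density at which the normal phase becomes unstable. For $\lambda<0$ write $\eta=\sqrt{|\lambda|}\,\Psi(1)$.

**Theorem 8.** *There are $\lambda_0,c>0$ with the following property. For $-\lambda_0<\lambda<0$ and $\kappa_1\le\tau/\lambda^2\le3$, a branch of backgrounds runs from $\rho_0$ to a density of order $1/|\lambda|$. There are values*

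$$\tfrac4{25}\lambda^2<\kappa_1\lambda^2<\tau_c<\tau_*<\tfrac{12}5\lambda^2$$

*for which (a)–(c) hold.*

*(a) **Critical point.** At $\tau=\kappa_1\lambda^2$ the branch has turning points in $\rho$. For $\tau>\tau_c$ it is stable and is analytically parametrized by $\rho>\rho_0$. At $\tau_c$ it contains a point with $\rho_\eta=\rho_{\eta\eta}=0$ and $\mu_\eta<0$, at a density $\rho_c$ of order $1/|\lambda|$.*

*(b) **Three dynamical crossovers.** A neighbourhood of this point is overdamped, so no Frenkel line ends on it. For all $\tau$ slightly above $\tau_c$, increasing $\rho$ meets overdamped, oscillatory, overdamped and oscillatory intervals, in that order.*

*(c) **Second critical point.** For $\tau_c<\tau\le\tau_c+c|\lambda|^{5/2}$ there is an interval of densities with $k_2<0$. In particular $\tau_*-\tau_c\ge c|\lambda|^{5/2}$. For $\tau>\tau_*$, $k_2>0$ on the whole branch. At $\tau_*$ there is a point with $k_2=k_3=0$, where $F$ is analytic and the zeros of $\mathcal D$ stay a positive distance below the real axis.*

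*(d) **Minimal model.** For $\lambda=\tau=0$, the superfluid is overdamped near $\rho_0$ and oscillatory for all large $\rho$.*

*Proof.* We assemble the branch from three overlapping pieces.

*Bounded densities.* Take first $\lambda=\tau=0$. The functional (2.2) is convex in $(\Psi^2,Q)$ and strictly convex in $Q$; compare the energy identity of Ref. [16]. For $\rho>\rho_0$ its minimizer is condensed and is the only background. The form (3.4) is positive, so this branch is analytic and stable. Evaluating (3.4) on the tangent to the branch gives $d\mu/d\rho=2H>0$.

At the onset the branch bifurcates from a simple eigenvalue, and $\Psi/\Psi(1)$ and $\phi$ are analytic in $\Psi(1)^2$. With a dot for that derivative, $\dot\mu\dot\rho\ge\int\dot Q^2dz>0$.

At the onset itself $H$ has one null direction. It has $s$ proportional to the condensing mode, and $w\ne0$ is fixed by the second square in (3.4). The third term lifts this direction, so

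$$H\ge c\,\Psi(1)^2\int|s|^2dz$$

on any bounded range $\rho_0\le\rho\le\rho_1$. The last term of (3.4) cannot overcome this bound for small couplings. By the implicit function theorem, this piece persists for small $(\lambda,\tau)$, remains stable, and keeps $k_2>0$. By Lemma 4 it is overdamped near $\rho_0$.

*Intermediate densities.* Apply Propositions 2 and 5 with $\epsilon=1/\Psi(1)$. The rescaled horizon value is then $1$, and $(g_4,g_6)=(-\eta^2,\kappa\eta^4)$. For $\eta$ below a small fixed $\eta_-$, the neutral problem is close to (3.8) with $M=0$.

Once $\Psi(1)$ exceeds a fixed large constant, $\rho$ and $\mu$ therefore have positive derivatives along the branch, and $\mathcal D(0)\ne0$. Choose $\rho_1$ so that this piece overlaps the first. They agree at zero coupling by convexity, and at small coupling by local uniqueness. This piece is therefore stable. By Lemma 6 it is oscillatory. Taking $g_4=g_6=0$ proves (d).

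*Densities of order $1/|\lambda|$.* Now take $\epsilon=\sqrt{|\lambda|}$ and

$$K=\{\kappa_1\le\kappa\le3,\ \ \eta_-\le\eta\le\eta_+=v_*(\kappa)-\delta\},$$

with $\delta$ small enough for Lemma 7. The construction in Proposition 2 is locally unique and invariant under rescaling of $\epsilon$, so this piece continues the previous one.

By Lemmas 3 and 7, $J_\eta>0$ on the sides $\eta=\eta_\pm$ and for $\kappa\ge12/5$, while $J_\eta<0$ somewhere at $\kappa_1$. By (2.7), the same holds for $\hat\rho_\eta$ and $\hat\mu_\eta$ when $\epsilon$ is small.

Let $\kappa_c$ and $\kappa_*$ be the largest values of $\kappa$ at which $\hat\rho_\eta$ and $\hat\mu_\eta$, respectively, have a zero in $K$. Both lie in $(\kappa_1,12/5)$. At these values the corresponding derivative is nonnegative, so its zero is at least double. Put $\tau_c=\kappa_c\lambda^2$ and $\tau_*=\kappa_*\lambda^2$.

For $\kappa>\kappa_c$, Proposition 5 gives $\mathcal D(0)\ne0$. Stability therefore extends from $\eta_-$ to this whole region, and to the critical point as a limit. There the static solution is unique, so Lemma 4 makes a neighbourhood overdamped. Near $\eta_+$ the branch is oscillatory, by Proposition 5 and Lemmas 6 and 7. With the first two pieces, this proves (b).

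*Separation of the two critical points.* Take any sequence $\epsilon\to0$ along which the critical point converges to $(\bar\eta,\bar\kappa)$. Then $J_\eta=0$ at the limit, and $J_\eta\ge0$ on $K'=K\cap\{\kappa\ge\bar\kappa\}$.

The function $s=\partial_\eta\chi_0$ has $s(1)=1$ and is positive at $\kappa=3$. Its zeros are simple, so a first zero could enter only through $z=0$. That would make $J_\eta=s(0)$ negative. Hence $s>0$ on $(0,1]$ throughout $K'$. It follows that $\sigma_\eta=s'(0)>0$ wherever $J_\eta=0$ in $K'$.

At the critical point, the last limit in (2.7) now gives

$$\hat\mu_\eta=-\epsilon\,\frac{\sigma_\eta}{AJ}\,(1+o(1)).\tag{4.1}$$

Since the sequence was arbitrary, $\hat\mu_\eta\le-c\epsilon$ for all small $\epsilon$. The derivative $\hat\mu_{\eta\kappa}$ is uniformly bounded, so $\hat\mu_\eta$ stays negative up to $\kappa_c+c\epsilon$. This gives $\tau_*-\tau_c\ge c|\lambda|^{5/2}$.

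Finally, $k_2=\mu_\eta/\rho_\eta$, and $\rho_\eta>0$ at $\tau_*$. The remaining claims in (c) follow from this and Lemma 4. ∎

The three crossovers in (b) correspond to the yellow, blue and red lines of Ref. [5] at $\lambda=-0.05$. The value $\tau_c=0.000554$ reported there gives $\tau_c/\lambda^2\simeq0.22$, inside our interval.

The layer provides a second comparison. Its first integral $X_y^2+X^2P^2-P_y^2/2=0$ implies $\sqrt{\langle O\rangle/\rho}\to2^{-1/4}\simeq0.84$, where $\langle O\rangle=\Psi'(0)$. The values quoted in Ref. [5] at $\lambda=-0.092$ are $0.86$–$0.87$.

## 5 Thermodynamic signatures near the critical point

The next result is local and does not need small couplings. Consider an analytic family of backgrounds that is stable, with $\rho_\eta>0$, for $\tau>\tau_c$. Suppose that at $\tau_c$ the function $\rho_\eta$ has an isolated zero with $\mu_\eta\ne0$. Suppose also that the tangent to the branch there spans the regular static solutions with $s(0)=0$. We have proved all these hypotheses for the critical point of Theorem 8.

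**Theorem 9.** *(a) Let $-i\gamma$ be the slowest frequency. On approaching the critical point from $\tau>\tau_c$,*

$$\gamma\,k_2\to-\frac{\mu_\eta^2}{\Xi},\qquad\Xi=\Big[2\Psi_\eta^2+\frac{Q_\eta^2}{2\Psi^2}\Big]_{z=1}>0.\tag{5.1}$$

*In particular $k_2\to-\infty$.*

*(b) Fix $n\ge3$ and any small interval around $\rho_c$. For $\tau$ slightly above $\tau_c$, the function $k_n$ changes sign at least $n-2$ times in that interval.*

*Proof.* (a) Normalize the slow mode so that it tends to the tangent at the critical point. Pair the tangent with the slow mode using (3.2), at a fixed interior point.

The frequencies differ, but $\Omega'=O(\omega^2)$. Evaluating from the boundary therefore gives $-a(0)\rho_\eta+O(\omega^2)$, where $a(0)\to\mu_\eta$.

To first order in $\omega$, the ingoing solution solves the static equations. At the horizon it has $s_x=i\omega s$ and $a=-i\omega q/2\Psi^2$. Evaluating from that side gives $i\omega(\Xi+o(1))$.

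Hence $\gamma\,\Xi=-\mu_\eta\rho_\eta(1+o(1))$, which is (5.1). Since $\gamma\downarrow0$, it follows that $k_2\to-\infty$.

(b) At the ends of the interval, every $k_n$ stays bounded as $\tau\downarrow\tau_c$. We claim that there are $n-1$ interior points where $k_n$ takes values of alternating sign and diverging modulus. For $n=2$ this is part (a).

Given the claim for $n$, these points and the two ends define $n$ gaps. The increments of $k_n$ across the gaps alternate in sign and diverge. The mean value theorem gives the claim for $n+1$. ∎

The horizon expression in (5.1) is of the kind that appears in superfluid bulk viscosities [20]. Part (b) gives the skewness line and the two kurtosis lines of Ref. [5], and extends them to all orders. Near the critical point all these lines lie where $k_2<0$, so phase separation lowers the free energy there. The associated finite-momentum instability was seen numerically in Refs. [7, 10].

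The weak-coupling limit also shows why the thermodynamic and dynamical criteria differ. On a compact subset of $K$ with $J_\eta>0$, Eq. (2.7) gives $\hat\mu\to B\sqrt{\hat\rho/A}$ with all derivatives. No derivative of a square root vanishes. For each fixed $n$, the supercritical zero lines of $k_n$ in $K$ therefore collapse onto the set $J_\eta=0$ as $\lambda\to0$.

In contrast, fix a large $\Lambda$ and keep only modes with $|\omega|\le\Lambda$. Lemma 4 applies to the stable neutral backgrounds with $J_\eta=0$. Together with Proposition 5, it shows that the slowest retained mode is purely damped on a neighbourhood of these points that does not shrink as $\lambda\to0$. This neighbourhood contains both critical points. Among these modes, the three crossovers therefore persist somewhat above $\tau_*$, where $k_2>0$ along the whole branch.

## 6 Conclusion

For all sufficiently weak attractive quartic couplings, we have proved that the holographic superfluid has a critical point and at least three dynamical crossovers just above it. Thermodynamic lines of every order converge to that point. It lies inside the spinodal region, which closes only at a second critical point where the homogeneous modes remain gapped. We have also proved the dynamical transition of the minimal probe model and found the sharp bound $\tau\ge4\lambda^2/25$.

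Several questions remain open.

- We have not computed $\lambda_0$, so the comparisons at $\lambda=-0.05$ and $-0.092$ are consistency checks only.
- We follow the branch connected to the onset up to densities of order $1/|\lambda|$. We have not excluded other branches, or shown that each critical point is unique and an ordinary cusp.
- Our stability statements concern homogeneous perturbations.
- Modes whose frequency grows as $\lambda\to0$ do not affect Theorem 8, but they may affect the position of the Frenkel lines. Controlling their damping would decide whether the last statement of Section 5 holds without the cutoff $\Lambda$.
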